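\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\eop{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\sffamily

\title{Real zeros of a strictly non-real meromorphic function and two of its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any integers $j,k$ with $2\le j\le k-2$, all strictly non-real meromorphic functions $f$ in the plane are determined for which $f$, $f^{(j)}$ and $f^{(k)}$ have only real zeros. Nothing is assumed about the poles or the growth of $f$, and no single derivative suffices for the same conclusion.
\end{abstract}

\section{Introduction}

For $f$ meromorphic in the plane write $\widetilde f(z)=\overline{f(\bar z)}$. The function $f$ is real when $\widetilde f=f$, and strictly non-real when $\widetilde f/f$ is non-constant. Hellerstein, Shen and Williamson \cite{HSW} found all strictly non-real $f$ with only real poles such that $f$, $f'$ and $f''$ have only real zeros. Hinkkanen \cite{Hin} allowed arbitrary poles, but required the zeros of every derivative to be real. Langley then showed that finitely many derivatives are enough.

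\begin{thm}[\cite{La}, Theorem 1.3]\label{thmA}
If $f$ is meromorphic in the plane and strictly non-real, and the ten functions $f,f',\ldots,f^{(9)}$ have only real zeros, then $f(z)$ is $(az+b)^{\mu}$, $(az+b)/(cz+d)$ or $e^{az+b}-c$, where $a,b,c,d\in\C$ and $\mu$ is an integer.
\end{thm}

The main result of this paper replaces these ten functions by three, for instance by $f$, $f''$ and $f^{(4)}$, and allows the orders of the derivatives to be arbitrarily far apart.

\begin{thm}\label{thm1}
Let $j,k$ be integers with $2\le j\le k-2$, and let $f$ be a strictly non-real meromorphic function in the plane. Then $f$, $f^{(j)}$ and $f^{(k)}$ have only real zeros if and only if $f(z)$ is one of
\begin{equation}\label{list}
(i)\ \frac{c}{(z-b)^m}\,;\qquad (ii)\ \frac{P(z)}{z-b}\,;\qquad (iii)\ ce^{az}\,;\qquad (iv)\ c\left(e^{i(\alpha z+\beta)}-1\right).
\end{equation}
Here $a,b\in\C\setminus\R$, $c\in\C\setminus\{0\}$, $m\in\N$ and $\alpha,\beta\in\R$ with $\alpha\ne0$, while $P\not\equiv0$ is a polynomial of degree at most $j$ with only real zeros.
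\end{thm}

If $f'$ also has only real zeros then $\deg P\le1$ in (ii), by Lemma \ref{lemrat} below. Thus Theorem \ref{thm1} contains Theorem \ref{thmA}. It also shows that $f$ has the form (\ref{list}) whenever $f$ and \emph{any} four of its derivatives have only real zeros, and that three derivatives suffice unless, possibly, their orders are $1,n,n+1$.

The number of derivatives in Theorem \ref{thm1} is best possible. For each $k\ge2$ the function
\begin{equation}\label{bessel}
f(z)=\int_0^z(z-t)^{k-1}t^{k-1}e^{2it}\,dt=c_k\,e^{iz}z^{k-1/2}J_{k-1/2}(z)
\end{equation}
is strictly non-real and has only real zeros, as has $f^{(k)}(z)=(k-1)!\,z^{k-1}e^{2iz}$; the case $k=2$ appears in \cite{La}. Some restriction on $j$ and $k$ is also needed, since for $f(z)=\exp(e^{iz})$ all zeros of $f$, $f'$ and $f''$ are real \cite{HSW}.

The functions (\ref{bessel}) and (\ref{list})(iv) are very close to polynomials in a half-plane. If such behaviour is excluded then one derivative is enough.

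\begin{thm}\label{thm2}
Let $k\ge3$, and let $f$ be a strictly non-real meromorphic function in the plane such that $f$ and $f^{(k)}$ have only real zeros. Assume that there do not exist $\delta>0$ and a polynomial $Q\not\equiv0$, of degree less than $k$, with $f(iy)-Q(iy)=O(e^{-\delta|y|})$ as $y\to+\infty$, or as $y\to-\infty$. Then $f(z)$ is one of
\begin{equation}\label{list2}
ce^{az},\qquad \frac{P(z)}{z-b},\qquad \frac{c\,(\alpha z+\beta)^{m+k-1}}{(z-b)^m},
\end{equation}
where $a,b\in\C\setminus\R$, $c\in\C$, $m\in\N$, $\alpha,\beta\in\R$, and $P$ is a polynomial of degree at most $k$.
\end{thm}

The cases $j=1$ and $j=k-1$, with $k\ge3$, are not settled here. The method also requires all the zeros to be real, whereas \cite[Theorem 1.2]{La} permits finitely many exceptions, at the cost of using $f,\ldots,f^{(12)}$.

The proofs treat the Taylor polynomial of $f$ at $z$ as a curve in $\C^k$. This curve is dual to the one used in Frank's method \cite{FHP}, and it has only real inflection points, wherever the poles of $f$ lie. For polynomial curves that property forces reality, by the theorems of Eremenko and Gabrielov \cite{EG} and of Mukhin, Tarasov and Varchenko \cite{MTV} on the conjecture of B.~and M.~Shapiro. The transcendental counterpart needed here is proved directly in Section \ref{inter}, together with an inequality linking the behaviour of $f$ at $z$ and at $\bar z$.

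\section{Preliminaries}

Throughout, $z=x+iy$, the open upper and lower half-planes are $H^+$ and $H^-$, and $C$ denotes positive constants. A limit holds \emph{in sectors} if it holds as $z\to\infty$ with $\varepsilon\le\arg z\le\pi-\varepsilon$, for each $\varepsilon>0$. For a rational function $R\not\equiv 0$, the integer $\deg R$ is defined by $R(z)\sim cz^{\deg R}$ at infinity. Given $f$ and $k\ge2$, write
$$
L=\frac{f'}f,\quad A_n=\frac{f^{(n)}}f,\quad T_z(t)=\sum_{n=0}^{k-1}f^{(n)}(z)\frac{(t-z)^n}{n!},\quad e_z(t)=\frac{(t-z)^{k-1}}{(k-1)!},
$$
so that
\begin{equation}\label{dT}
\frac{\partial T_z}{\partial z}=f^{(k)}(z)\,e_z=A_k(z)T_z(z)\,e_z .
\end{equation}

\begin{thm}[\cite{BL}]\label{norfam}
For fixed $k\ge2$, the logarithmic derivatives of the meromorphic functions $f$ on a domain, such that $f$ and $f^{(k)}$ have no zeros there, form a normal family.
\end{thm}

\begin{lem}[\cite{La}]\label{lemtsuji}
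Let $f$ be meromorphic in the plane, and let $f$ and $f^{(k)}$ have only real zeros, for some $k\ge3$. If $R$ has finitely many poles and is a rational expression in $z$, $L$, $\widetilde L$ and their derivatives, then $R$ has order at most $1$.
\end{lem}
\textit{Proof.} The Tsuji characteristics of $L$ and $\widetilde L$ are $O(\log r)$, by \cite[Lemma 2.2]{La}. By the lemma of the logarithmic derivative so are those of $R$ and $\widetilde R$. The Levin--Ostrovskii lemma \cite[Lemma 2.3]{La} now shows that $R$ has Nevanlinna characteristic $O(r\log r)$.
\eop

\begin{lem}[\cite{La2}, Lemma 2.5]\label{lemeuler}
Let $Q\not\equiv0$ be a polynomial and let $\alpha,\beta\in\R$, $\alpha\ne0$. For $k\ge3$, the $k$th derivative of $Q(z)/(e^{i(\alpha z+\beta)}-1)$ has infinitely many non-real zeros.
\end{lem}

The following form of the Phragm\'en--Lindel\"of principle will be used.

\begin{lem}\label{lemPL}
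Let $u\ge0$ be subharmonic on $H^+$ and bounded on bounded sets, with limit $0$ at each real point outside a discrete set. If $\sigma=\limsup_{z\to\infty}yu(z)/|z|^2$ is finite, then $u(z)\le2\sigma y$ on $H^+$.
\end{lem}
\textit{Proof.} Majorise $u$ by its Poisson integral in $H^+\cap\{|z|<r\}$. Only the semicircle contributes. For fixed $z$, as $r\to\infty$, the kernel there is $(2+o(1))y\sin\theta/(\pi r)$, while $u(re^{i\theta})\sin\theta\le(\sigma+o(1))r$.
\eop

The next lemma is in the spirit of Hayman's work on uniformly normal families \cite{Hay}. Here $d$ denotes distance in the hyperbolic metric $|dz|/y$.

\begin{lem}\label{lemharnack}
Let $k\ge2$, let $f$ be meromorphic on $H^+$, and assume that $f$ and $f^{(k)}$ have no zeros there. Set $v=-\log(y^k|A_k|)$. Then, on $H^+$ and with $C$ depending only on $k$,
\begin{eqnarray}
\left|A_n^k/A_k^{k-1}\right|&\le&Cy^{k(k-1-n)}e^{(k-1)v^+}\qquad(0\le n<k),\label{Bn}\\
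1+v^+(z)&\le&Ce^{d(z,w)}\left(1+v^+(w)\right).\label{harnack}
\end{eqnarray}
\end{lem}
\textit{Proof.} The functions $B_n=A_n^k/A_k^{k-1}$, $0\le n<k$, are analytic on $H^+$. Take any sequence of functions $f$ satisfying the hypotheses. By Theorem \ref{norfam}, $L$ tends to a limit $L^*$ along a subsequence, and there are three possibilities.

If $L^*\equiv\infty$ then $h=1/L\to0$ locally uniformly. The functions $\Psi_n=h^nA_n$ satisfy $\Psi_0=1$ and $\Psi_{n+1}=h\Psi_n'+(1-nh')\Psi_n$, and so tend to $1$. Hence the $B_n(i)$ are bounded.

If $L^*\not\equiv\infty$ and the limit of $A_k$, away from the poles of $L^*$, is not identically zero, then the $B_n$ are bounded on a small circle about $i$, and so at $i$.

In the remaining case $L^*=P'/P$ for some polynomial $P$. All residues of $L$ are negative, so that $P$ has no zeros in $H^+$. Hence the $A_n$ are locally bounded and $A_k\to0$ locally uniformly.

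In each case $B_n(i)=O(1+|B_0(i)|)$, and only in the last can $v(i)$ tend to $+\infty$. The hypotheses are invariant under $z\mapsto\alpha z+\beta$ for $\alpha>0$, $\beta\in\R$. This proves (\ref{Bn}), and also gives $M_0=M_0(k)\ge1$ such that, if $v(z_0)\ge M_0$, then
$$V(z)=v(z)+k\log(y/\im z_0)=-\log\left((\im z_0)^k|A_k(z)|\right)$$
is positive and harmonic for $d(z,z_0)<1$.

Whenever $V$ is positive and harmonic for $d(z,z_0)<\rho$, Harnack's inequality gives
\begin{equation}\label{grad}
y|\nabla v|\le v\coth(\rho/2)+k\quad\hbox{at }z_0.
\end{equation}
Taking $\rho=1$ shows that $\log\max\{v,M_0\}$ is Lipschitz with respect to $d$, with some constant $c_0=c_0(k)\ge1$. If $M=v(z_0)$ is large and $\rho=(\log M)/(2c_0)$, it follows that $V\ge\sqrt M-k\rho>0$ for $d(z,z_0)<\rho$. Thus (\ref{grad}) improves to $y|\nabla v|\le v+Cv^{1-1/(2c_0)}$ wherever $v$ is large. Since
$$\int_1^M\frac{ds}{s+Cs^{1-1/(2c_0)}}=\log M+O(1),$$
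integration along a geodesic yields (\ref{harnack}).
\eop

\begin{lem}\label{lemalt}
With the hypotheses of Lemma \ref{lemharnack}, $v^+(iy)=O(y)$ as $y\to+\infty$, and exactly one of the following holds:\\
(a) $v^+(iy)=o(y)$ as $y\to+\infty$;\\
(b) there exist $\delta,y_0>0$ and a polynomial $P\not\equiv0$, of degree less than $k$, such that
\begin{equation}\label{asymp}
f^{(n)}(z)=P^{(n)}(z)+O\left(|P(z)|e^{-\delta y}\right)\quad\hbox{uniformly for }y\ge y_0,\quad 0\le n\le k.
\end{equation}
\end{lem}
\textit{Proof.} The first assertion follows from (\ref{harnack}), and (b) evidently excludes (a). If (a) fails then $v(it)\ge ct$ for some $c>0$ and arbitrarily large $t$. For fixed $z\in H^+$ we have $e^{d(z,it)}\sim t/y$ as $t\to\infty$, and so (\ref{harnack}) gives $1+v^+(z)\ge cy/C$. Hence there exist $\delta,y_0>0$ with $|A_k(z)|\le e^{-\delta y}$ for $y\ge y_0$.

Fix $w$ with $\im w\ge y_0$, and set $\|p\|=\sum|p^{(n)}(w)|$ for polynomials $p$. By (\ref{dT}),
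$$\|\partial T_z/\partial z\|\le C(1+|z-w|)^{2k}e^{-\delta y}\|T_z\|\quad\hbox{for }y\ge y_0.$$
Gronwall's lemma shows that, as $z\to\infty$ vertically from $w$, the polynomial $T_z$ has a limit $P\not\equiv0$, with $\|T_w-P\|\le Ce^{-\delta\im w}\|P\|$. The same estimate on horizontal segments shows that $P$ is independent of $w$. If $y_0$ is large enough then $\|P\|\le C|P(w)|$. This proves (\ref{asymp}) for $n=0$, and the other cases follow from Cauchy's estimate on increasing $y_0$.
\eop

Suppose that $f$ is meromorphic in the plane, and that $f$ and $f^{(k)}$ have only real zeros. The pair $(f,f^{(k)})$ will be called \emph{degenerate in $H^+$} if (b) holds for $f$, \emph{degenerate in $H^-$} if (b) holds for $\widetilde f$, and \emph{non-degenerate} if neither is the case. The pair is non-degenerate whenever $f'/f$ is rational.

\section{Intermediate steps for Theorems \ref{thm1} and \ref{thm2}}\label{inter}

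In this section $k\ge2$, and $f$ is meromorphic in the plane, such that $f$ and $f^{(k)}\not\equiv0$ have only real zeros. Identify the polynomials in $t$ of degree less than $k$ with column vectors in $\C^k$, using the basis $t^n/n!$, and let $\gamma(z)=T_z$. Bars and tildes act on vectors and matrices entry by entry.

For a meromorphic vector $\xi$ let $\Phi[\xi]$ be the matrix with columns $\xi,\xi',\ldots,\xi^{(k-1)}$. For scalar $\psi$, Leibniz' rule gives $\Phi[\psi\xi]=\Phi[\xi]J[\psi]$, in which $J[\psi]$ is upper triangular with entries $\binom nl\psi^{(n-l)}$ for $0\le l\le n<k$, and $J[\psi_1\psi_2]=J[\psi_1]J[\psi_2]$. Write $\Phi=\Phi[\gamma]$. Then (\ref{dT}) gives
\begin{equation}\label{W}
W=\det\Phi=\pm f\,(f^{(k)})^{k-1}.
\end{equation}
At a pole of $f$ of multiplicity $m$, the poles of $\gamma$ and $W$ have multiplicities $m+k-1$ and $k(m+k-1)$ respectively. Hence there exists a meromorphic function $\mu$ in the plane with
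$$\mu^k=W/\widetilde W,\qquad\mu\widetilde\mu=1,$$
whose zeros and poles are all non-real poles of $f$ or $\widetilde f$. Moreover, for a fixed branch of $W^{-1/k}$ on $H^+$, the vectors
$$\gamma_1=W^{-1/k}\gamma,\qquad\gamma_2=W^{-1/k}\mu\widetilde\gamma$$
are analytic on $H^+$, and $\det\Phi[\gamma_1]=\det\Phi[\gamma_2]=1$.

Observe that $|f^{(n)}|^k/|W|=|A_n^k/A_k^{k-1}|$ and $d(z,i|z|)\le\log(2|z|/y)$. Lemma \ref{lemharnack} and Cauchy's estimate on the disc of centre $z$ and radius $y/2$ therefore give, for large $z\in H^+$,
$$\log^+\|\Phi[\gamma_1](z)\|\le C\left(\log|z|+v^+(i|z|)\right)\frac{|z|}y .$$
The same holds for $\gamma_2$, with $\widetilde f$ in place of $f$. By Lemma \ref{lemalt},
\begin{equation}\label{kappa}
\kappa=\limsup_{z\to\infty,\ z\in H^+}\frac y{|z|^2}\left(\log^+\|\Phi[\gamma_1]\|+\log^+\|\Phi[\gamma_2]\|\right)
\end{equation}
is finite, and $\kappa=0$ if $(f,f^{(k)})$ is non-degenerate.

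Now let $\phi$ be $1$ or a finite Blaschke product for $H^+$, let $\lambda>0$, and set
$$
Y=\Phi\,J[\phi/\mu]\,\widetilde\Phi^{-1},\qquad U=\log\left|\det(I+\lambda Y\overline Y)\right|-k\log(1+\lambda).
$$
The determinant is the Study determinant of a quaternionic matrix, and the positivity established next is related to the quaternionic Pl\"ucker formula of \cite{FLPP}, although no result from that theory is needed.

\begin{lem}\label{lemU}
The function $U$ is subharmonic on $H^+$, and $U(z)\le C\kappa y$ there, with $C$ depending only on $k$.
\end{lem}
\textit{Proof.} The matrix $Y=\Phi[\phi\gamma_1]\Phi[\gamma_2]^{-1}$ is analytic on $H^+$. Differentiating the relations $Y\gamma_2^{(n)}=(\phi\gamma_1)^{(n)}$ gives $Y'\gamma_2^{(n)}=0$ for $n\le k-2$. Hence
\begin{equation}\label{rankone}
Y'=ab,
\end{equation}
where $a$ is an analytic column vector and $b$ is the last row of $\Phi[\gamma_2]^{-1}$. For any column $p$ and row $q$,
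\begin{equation}\label{trace}
\tr\left(pq\,\overline{pq}\right)=|q\bar p|^2\ge0 .
\end{equation}
Let $B=I+\lambda Y\overline Y$. Then $\det B$ is real, since it equals $\det(I+\lambda\overline YY)$. Where $\det B\neq 0$, the identity $I-\lambda\overline YB^{-1}Y=\overline B^{\,-1}$ gives
\begin{equation}\label{dU}
\frac{\partial U}{\partial z}=\lambda\tr\left(B^{-1}Y'\overline Y\right),\qquad
\frac{\partial^2U}{\partial z\,\partial\bar z}=\lambda\tr\left(B^{-1}Y'\,\overline{B^{-1}Y'}\right).
\end{equation}
The last trace is non-negative, by (\ref{rankone}) and (\ref{trace}). Since $U=-\infty$ where $\det B=0$, it follows that $U$ is subharmonic.

Next, $\phi\widetilde\phi=\mu\widetilde\mu=1$ implies that $Y\widetilde Y=I$. Thus $Y\overline Y=I$ and $U=0$ at all real points outside a discrete set. To see that $U$ is bounded above near an arbitrary real point, take that point to be $0$. Near $0$ the matrix $Y\overline Y$ is similar to $MJ\overline M\,\overline J$, where
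$$M=\Phi(\bar z)^{-1}\Phi(z),\qquad J=J[\phi/\mu](z).$$
Now $M$ is unchanged if $\gamma$ is multiplied by a constant invertible matrix. In computing $M$ it may therefore be assumed that the components of $\gamma$ have distinct orders $d_l$ at $0$. Then
$$\Phi(z)=\diag(z^{d_l})\,X(z)\,\diag(z^{-n}),$$
where $X$ is analytic at $0$ and $\det X(0)$ is a non-zero multiple of the Vandermonde determinant of the $d_l$. With $\Lambda=\diag(|z|^n)$, it follows that $\Lambda^{-1}M\Lambda$ is bounded near $0$. So is $\Lambda^{-1}J\Lambda$, because $J$ is upper triangular and analytic at $0$. Since $\Lambda$ is real, $\det B$ is bounded near $0$.

Finally, $U^+\le2k\log^+\|Y\|+O(1)$, and $\phi$ and its derivatives are bounded on $H^+$. The required estimate follows from (\ref{kappa}) and Lemma \ref{lemPL}, applied to $U^+$.
\eop

\begin{lem}\label{lemreal}
If $(f,f^{(k)})$ is non-degenerate, then $\gamma=\mu Y\widetilde\gamma$ for a constant invertible matrix $Y$.
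\end{lem}
\textit{Proof.} Take $\phi=1$, so that $\gamma=\mu Y\widetilde\gamma$ and $\det Y=1$. Since $\kappa=0$, Lemma \ref{lemU} gives $U\le0$. At a real point where $Y$ is analytic, $U$ is smooth and equal to $0$, while (\ref{dU}) gives
$$\frac{\partial U}{\partial z}=\frac\lambda{1+\lambda}\tr(Y'Y^{-1})=0.$$
Hopf's boundary lemma now forces $U\equiv0$ on $H^+$. This holds for every $\lambda>0$, and letting $\lambda\to0$ yields $\tr(Y\overline Y)\equiv k$. Applying $\partial^2/\partial z\partial\bar z$ gives $b(z)\overline{a(z)}\equiv0$, by (\ref{rankone}) and (\ref{trace}). Because $a$ and $b$ are analytic, it follows that $b(z)\overline{a(w)}=0$ for all $z,w\in H^+$.

Thus, for fixed $w$, the constant vector $\overline{a(w)}$ equals $\sum_{n\le k-2}c_n(z)\gamma_2^{(n)}(z)$, with the $c_n$ analytic. If $n$ were the greatest index with $c_n\not\equiv0$, then differentiation would give a linear relation among $\gamma_2,\ldots,\gamma_2^{(k-1)}$ in which $\gamma_2^{(n+1)}$ has coefficient $c_n$. This is impossible, and so $a\equiv0$ and $Y$ is constant.
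\eop

The next lemma applies whether or not the pair is degenerate. In it $T_z'$ denotes the derivative with respect to $t$.

\begin{lem}\label{lemcross}
There exists $C>0$, depending on $f$ and $k$, such that if $z\in H^+$ and neither $z$ nor $\bar z$ is a pole of $f$, then
$$
\left|T_z'(\bar z)-L(\bar z)T_z(\bar z)\right|\le Cy^{k-1}e^{Cy}\,|f(z)|\,|A_k(z)|^{1-1/k}|A_k(\bar z)|^{1/k}.
$$
\end{lem}
\textit{Proof.} Fix $z$, and take $\lambda=1$ and $\phi(\zeta)=((\zeta-z)/(\zeta-\bar z))^{k-1}$. The only non-zero entry of $J[\phi/\mu](z)$ is that in the top right corner. Calling it $\omega$, we have
$$Y(z)=\omega\,\gamma(z)\,\bar q,\qquad|\omega|=\frac{(k-1)!}{(2y)^{k-1}}\left|\frac{W(\bar z)}{W(z)}\right|^{1/k},$$
where $q$ is the last row of $\Phi(\bar z)^{-1}$. Hence (\ref{trace}) and Lemma \ref{lemU} give
\begin{equation}\label{corner}
1+|\omega\,q\gamma(z)|^2=\det\left(I+Y(z)\overline{Y(z)}\right)\le2^ke^{C\kappa y}.
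\end{equation}
By (\ref{dT}), the functional $p\mapsto p'(\bar z)-L(\bar z)p(\bar z)$ annihilates $\gamma^{(n)}(\bar z)$ for $n\le k-2$, and maps $\gamma^{(k-1)}(\bar z)$ to $\pm f^{(k)}(\bar z)$. It is therefore $\pm f^{(k)}(\bar z)\,q$, and the lemma follows from (\ref{W}) and (\ref{corner}).
\eop

\begin{lem}\label{lemtwo}
Let $k=2$, let $(f,f'')$ be non-degenerate, and set $h=f/f'$. Assume that $h(z)/z\to\theta\in[0,1)$ in sectors. Then $h-\widetilde h=2i\eta$ for some $\eta\in\R$, and the real function $G(z)=z-h(z)+i\eta$ satisfies
\begin{equation}\label{pick}
|\im G(z)|\le|y|\,|G'(z)| .
\end{equation}
\end{lem}
\textit{Proof.} Here $T_z(t)=f'(z)(t-N(z))$, where $N(z)=z-h(z)$, and $W=\pm(f')^2N'$. Since $\det\Phi[\gamma_1]=1$, the function $N$ is locally univalent on $H^+$. By Lemma \ref{lemreal}, $N$ is a M\"obius transform of $\widetilde N$, and so maps $\R$ into a circle or line. Choose a M\"obius transformation $S$ such that $G=S(N)$ is real. On $H^+$ set
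$$
D=\frac{|\im G|}{|G'|}=\frac{|N(z)-N(\bar z)|}{2|N'(z)N'(\bar z)|^{1/2}}=\frac12\left|\det(\gamma_1,\overline{\gamma_2})\right| .
$$
Then $D$ is continuous, and $\Delta\log(D/y)=y^{-2}-D^{-2}$ where $D>0$. Thus $u=\log^+(D/y)$ is subharmonic. Near a real point, $G$ or $-1/G$ has the form $c\pm\zeta^n$, with $\zeta$ a real local coordinate, and so the inequality $|\sin n\vartheta|\le n|\sin\vartheta|$ shows that $u$ tends to $0$ there. Since $\kappa=0$, Lemma \ref{lemPL} gives $D\le y$, that is,
$$|\im S(N)|/|S'(N)|\le y|N'| .$$
The left-hand side has the form $\left|c_2|N|^2+\re(c_1N)+c_0\right|$, with $c_0,c_2\in\R$, and this expression vanishes precisely on the circle or line in question. But $N(z)/z$ and $N'(z)$ tend to $1-\theta>0$ in sectors. Hence $c_2=0$ and $|\re(c_1e^{i\vartheta})|\le\sin\vartheta$ for $0<\vartheta<\pi$, so that $\re c_1=0$. Thus $N$ maps $\R$ into a horizontal line, and we may take $S(w)=w+i\eta$.
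\eop

\section{Proof of Theorem \ref{thm2}}\label{pf2}

The hypotheses imply that $f$ is not a polynomial and that $(f,f^{(k)})$ is non-degenerate. No other use will be made of the assumption on $f(iy)$.

Differentiating the identity of Lemma \ref{lemreal} gives, by (\ref{dT}),
\begin{equation}\label{key}
\frac{\mu'}\mu\,T_z=f^{(k)}e_z-\mu\widetilde f^{(k)}\,Ye_z .
\end{equation}
If $\mu$ is constant, then $e_z$ is an eigenvector of $Y$, with an eigenvalue which by continuity is independent of $z$. Since the $e_z$ span $\C^k$, this makes $Y$ scalar and $f/\widetilde f$ constant. Hence $\mu'\not\equiv0$.

Let $r_0(z)$ and $r_1(z)$ be the values at $t=z$ of the polynomial $Ye_z$ and of its $t$-derivative; these are polynomials in $z$. Because $k\ge3$, the polynomial $e_z$ has a multiple zero at $t=z$, and so (\ref{key}) yields
$$\frac{\mu'}\mu\,f=-\mu\widetilde f^{(k)}r_0,\qquad\frac{\mu'}\mu\,f'=-\mu\widetilde f^{(k)}r_1.$$
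Therefore $L=r_1/r_0$ is rational, and so are $A_k$ and $\mu'/\mu$.

Let $f$ have $p$ distinct non-real poles and $p_0$ distinct real poles. Let $\nu$ be the number of zeros of $f$, a zero of multiplicity $m$ being counted $\min\{m,k\}$ times. Let $\nu_k$ be the number of zeros of $f^{(k)}$, with multiplicity, at points $z$ where $T_z\not\equiv0$. Then
$$\deg A_k=\nu_k-\nu-k(p+p_0).$$
Each point counted by $\nu_k$ is real, so that $\mu$ is finite there and $\widetilde f^{(k)}$ vanishes to the same order as $f^{(k)}$. By (\ref{key}), $\mu'/\mu$ vanishes to at least that order. Since $\mu'/\mu$ has at most $2p$ poles, all simple, it follows that $\nu_k\le2p+\deg(\mu'/\mu)$. Hence
\begin{equation}\label{count}
\nu+(k-2)p+kp_0\le\deg(\mu'/\mu)-\deg A_k .
\end{equation}

If $f$ is transcendental then $l=\deg L\ge0$, while $\deg A_k=kl$ and $\deg(\mu'/\mu)\le l$. Thus (\ref{count}) forces $l=\nu=p=p_0=0$, and $f(z)=ce^{az}$.

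Now let $f$ be rational. Choose $x_0\in\R$ which is not a zero or pole of $f$ or $f^{(k)}$, and use the classical identity
$$f_1(z)=z^{k-1}f(x_0+1/z),\qquad f_1^{(k)}(z)=(-1)^kz^{-k-1}f^{(k)}(x_0+1/z).$$
The passage between $f$ and $f_1$ preserves the hypotheses, as well as the two rational forms in (\ref{list2}). It may therefore be assumed that $\deg f=k-1$ and $\deg A_k=-2k$. Since $|\mu(\infty)|=1$ we have $\deg(\mu'/\mu)\le-2$, and (\ref{count}) becomes
$$\nu+(k-2)p+kp_0\le2k-2.$$
Here $p\ge1$, because $f$ is strictly non-real. Hence $f$ has at least $k$ zeros, counting multiplicity, and so $\nu\ge k$. It follows that $p=1$, $p_0=0$ and $\nu=k$. Thus $f(z)=P(z)/(z-b)^m$ with $\deg P=m+k-1$, and either $P$ has only one distinct zero or $m=1$. This gives (\ref{list2}).
\eop

\section{Proof of Theorem \ref{thm1}}

Each function (\ref{list}) is strictly non-real and has only real zeros, and its derivatives of order at least $j$ have no zeros. Assume conversely that $f$ is strictly non-real and that $f$, $f^{(j)}$ and $f^{(k)}$ have only real zeros. If $f$ is rational then Theorem \ref{thm2} and the following lemma, with $n=j$, give (i) or (ii) of (\ref{list}).

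\begin{lem}\label{lemrat}
Let $f$ be rational with exactly one pole $b$ in $\C$, where $b\notin\R$. If $n\ge1$ and $f$ and $f^{(n)}$ have only real zeros, then $\deg f<n$.
\end{lem}
\textit{Proof.} Let $b$ have multiplicity $m$, and suppose that $s=\deg f\ge n$. Near infinity,
$$f(z)=cz^s\left(1+\frac wz+\ldots\right),\qquad f^{(n)}(z)=c'z^{s-n}\left(1+\frac{s-n}s\cdot\frac wz+\ldots\right).$$
In each bracket the coefficient of $1/z$ is the sum of the poles minus the sum of the zeros. Taking imaginary parts gives $m+n=m(s-n)/s$, which is impossible.
\eop

Assume henceforth that $f$ is transcendental and not of the form (iii), and write $F=f^{(j)}$. It must be shown that (iv) holds. The hypotheses and the conclusion are unaffected if $f$ is replaced by $\widetilde f$ or by a non-zero constant multiple.

\begin{lem}\label{lemnondeg}
The pair $(F,F^{(k-j)})$ is non-degenerate.
\end{lem}
\textit{Proof.} Suppose without loss of generality that it is degenerate in $H^+$. Apply (\ref{asymp}) to $F$, and integrate the error term $j$ times along vertical lines from infinity. This gives a polynomial $P$, of degree $s\ge j$, such that $f^{(n)}(z)=P^{(n)}(z)+O(|z|^{s-j})$ for $0\le n\le j$ and $y\ge y_0$. Since $j\ge2$ it follows that, as $z\to\infty$ with $y\ge y_0$,
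\begin{equation}\label{top}
L(z)=\frac sz+O(|z|^{-2}),\qquad A_n(z)=O(|z|^{-n})\quad(1\le n\le j).
\end{equation}

We claim that $(f,f^{(j)})$ is non-degenerate. It is not degenerate in $H^+$, because $s\ge j$. Suppose that it is degenerate in $H^-$. After increasing $y_0$,
\begin{equation}\label{bottom}
f(\bar z)=O(|z|^{j-1})\quad\hbox{and}\quad A_j(\bar z)=O(1)\quad\hbox{for }y\ge y_0.
\end{equation}
Apply Lemma \ref{lemcross} with $j$ in place of $k$, letting $x\to+\infty$ with $y_0\le y\le y_0+2$. By (\ref{top}),
$$T_z(\bar z)/f(z)=1+O(1/x),\qquad T_z'(\bar z)/f(z)=s/x+O(x^{-2}),$$
and therefore
\begin{equation}\label{transfer}
L(\bar z)=\frac sx+O(x^{-2})+O\left(x^{1-j}|A_j(\bar z)|^{1/j}\right).
\end{equation}
In particular $L(\bar z)=O(1/x)$, by (\ref{bottom}). Cauchy's estimate then gives $A_j(\bar z)=O(1/x)$ for $y=y_0+1$, and on this line (\ref{transfer}) improves to $L(\bar z)=s/x+O(x^{-1-1/j})$. Integration shows that $f(\bar z)/x^s$ has a non-zero limit. This contradicts (\ref{bottom}) and proves the claim.

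If $j\ge3$, the argument of Section \ref{pf2} now gives $f(z)=ce^{az}$, contrary to assumption. Hence $j=2$, and Lemma \ref{lemtwo} applies with $\theta=1/s$. Thus $h=1/L$ satisfies $h-\widetilde h=2i\eta$, and $\eta\ne0$ because $f$ is strictly non-real. At a zero or pole of $f$ we have $h=0$ and $|h'|\le1$. There (\ref{pick}) gives $|y+\eta|\le2|y|$, and so $|y|\ge|\eta|/3$.

Next, (\ref{top}) and Theorem \ref{norfam}, applied on $H^+$ to the real translates of $f$, show that $L(z)\to0$ as $z\to\infty$ with $y\ge|\eta|/3$. Hence $h$ and $\widetilde h=h-2i\eta$ have finitely many zeros in this half-plane, and therefore finitely many in $\C$. Consequently
$$\widetilde h/h=1-2i\eta L$$
has finitely many zeros and poles, and has order at most $1$ by Lemma \ref{lemtsuji}. Since it tends to $1$ in a half-plane, it is rational. But then $L$ is rational with $L(\infty)=0$, so that $f$ is rational, a contradiction.
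\eop

On the other hand, Section \ref{pf2} shows that $(f,f^{(k)})$ is degenerate in at least one half-plane. Thus $L$ is transcendental, and it may be assumed that $f$ satisfies (\ref{asymp}). Here $\deg P<j$, since otherwise $f^{(k)}(iy)/F(iy)$ would decay exponentially as $y\to+\infty$, contradicting Lemma \ref{lemnondeg}.

\begin{lem}\label{lemF}
There exist $a\in\C\setminus\{0\}$ and a polynomial $\Pi$ such that $F(z)=e^{az}/\Pi(z)$.
\end{lem}
\textit{Proof.} Suppose first that $k-j\ge3$. If $F$ is strictly non-real, the assertion follows from Lemma \ref{lemnondeg} and Section \ref{pf2}, applied to $F$. If not, then $F$ may be taken to be real, and we argue as in \cite[Lemma 3.4]{La}. In this case $Q=\widetilde f-f\not\equiv0$ is a polynomial, so that $f$ and $\widetilde f$ have the same poles as well as the same zeros. Hence
$$E=\frac{\widetilde f}f=\frac{L-Q'/Q}{\widetilde L-Q'/Q}$$
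is a non-constant entire function without zeros, of modulus $1$ on $\R$. Lemma \ref{lemtsuji} gives $E(z)=e^{i(\alpha z+\beta)}$ with $\alpha,\beta\in\R$. Since $f=Q/(E-1)$, this contradicts Lemma \ref{lemeuler}.

Now suppose that $k=j+2$. By (\ref{asymp}), the function $\Psi=-i\log(F/P)$ is analytic on some half-plane $y>y_1$, and satisfies $\im\Psi\ge\delta y-O(1)>0$ there. The Julia--Carath\'eodory theorem gives $\tau>0$ such that $\Psi'\to\tau$ in sectors. Thus $h=F/F'\to-i/\tau$ in sectors, and Lemma \ref{lemtwo} applies to $F$, with $\theta=0$. It follows that $\widetilde h=h-2i\eta\to i\sigma$ in sectors, for some real $\sigma$. By Cauchy's estimate,
$$G(iy)=iy+\frac i2\left(\frac1\tau-\sigma\right)+o(1),\qquad G'(iy)=1+o(1/y)\qquad(y\to+\infty).$$
Hence (\ref{pick}) forces $\sigma\ge1/\tau>0$. In particular $\eta\ne0$, so that $h$ has no real zeros and $F$ has no zeros at all.

Since $j\ge2$, the function
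$$R=\frac{P'f-Pf'}F=\frac{P'(f-P)-P(f-P)'}F\not\equiv0$$
is therefore entire and vanishes at every pole of $f$. It has order at most $1$, by Lemma \ref{lemtsuji}. On each of the rays $\arg z=\pi/4,\,3\pi/4$, the derivative of $\log|F|$ with respect to $|z|$ tends to a negative limit. Using (\ref{asymp}) and integrating repeatedly from infinity shows that $f-P$ and $(f-P)'$ are $O(|F|)$ on these rays. On the conjugate rays the corresponding limit is positive, because $\sigma>0$, and integrating outwards shows that $f$ and $f'$ are $O(|F|)$. Thus $R$ has polynomial growth on all four rays, and is a polynomial by the Phragm\'en--Lindel\"of principle.

Hence $F'/F$ has finitely many poles, and so has order at most $1$ by Lemma \ref{lemtsuji}. As it has finite limits along the same four rays, it is rational, with value $i\tau$ at infinity. Since $F$ has no zeros, the lemma follows.
\eop

To complete the proof, note that if $S_0$ is rational and $S_0(z)e^{az}$ has no non-zero residues, then integration by parts gives a primitive $S_1(z)e^{az}$, with $S_1$ rational and $\deg S_1=\deg S_0$. Applying this $j$ times to $F$ yields
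$$f(z)=Q(z)+S(z)e^{az},\qquad\deg S=-\deg\Pi,$$
with $S$ rational and $Q$ a polynomial. Here $Q\not\equiv0$, because $L$ is transcendental. By Picard's theorem $f$ has infinitely many zeros, and these are real. Thus $|e^{ax}|=|Q(x)/S(x)|$ for real $x$ of arbitrarily large modulus, which forces $\re a=0$ and $\deg Q=\deg S=-\deg\Pi$. Therefore $Q$ and $\Pi$ are constant, and so is $S$, since it has degree $0$ and no poles. Finally $|Q|=|S|$, and $f$ has the form (\ref{list})(iv).
\eop

\end{document}
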